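\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\N}{\mathbb N}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ld}{\backslash}
\newcommand{\zero}{\mathbf 0}
\newcommand{\pad}[2]{\langle #1,#2\rangle}
\newcommand{\arr}[1]{\xrightarrow{\,#1\,}}

\begin{document}

\title[Untyping under Hypotheses]{Untyping under Hypotheses:\\
  Kleene Algebras, Action Algebras and Allegories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  An untyping theorem allows one to prove a statement about morphisms
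  with their types erased. Pous obtained such theorems for equations
  in Kleene algebras and residuated lattices, and left action
  algebras, distributive allegories and division allegories open. We
  settle these cases, and we pass from equations to universal
  sentences. In residuated lattices, action algebras and division
  allegories without $0$ and $\top$, every typed model embeds into an
  untyped one, so that types can always be erased. In Kleene algebras
  they can be erased as soon as the hypotheses are satisfiable by
  relations on a non-empty set; this contains the theorems of both
  Kozen and Pous. In distributive allegories and star-continuous
  Kleene algebras, the exact condition is that the hypotheses be
  consistent. For bounded residuated lattices, where erasure is
  unsound, we replace it by a translation of linear size.
\end{abstract}

\maketitle

\section*{Introduction}

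\subsection*{Motivations}

Rectangular matrices and relations between distinct sets form
\emph{typed} algebras: each element has a source and a target, and two
elements can be combined only if these match. Most theorems and tools
are developed for the untyped, one-object versions of these algebras.
One would thus like to know when a well-typed statement may be proved
without looking at its types.

Two answers are available. Pous~\cite{Pous12} showed that this is
sound for \emph{equations} in monoids, semirings, rings, Kleene
algebras, allegories, residuated lattices and involutive residuated
lattices. Kozen~\cite{Koz98} allowed \emph{hypotheses}, in Kleene
algebras, but only for formulas without the constant $1$, star being
replaced by $a^+=aa^*$. Some restriction is unavoidable in both
directions. The statements
\begin{equation}\label{eq:counter}
  0=1\ \Rightarrow\ x=y
  \qquad\text{and}\qquad
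  y\cdot(\top\ld x)\le\top\cdot x
\end{equation}
hold in untyped semirings and in untyped bounded residuated lattices,
respectively, and both fail for heterogeneous relations when one of
the sets is empty~\cite{Pous12}.

These results leave a wide gap. Common assumptions, such as a relation
being reflexive or two matrices being inverse to each other, mention
$1$ and are covered by neither theorem. Even for equations, action
algebras, distributive allegories and division allegories are listed
as open problems in~\cite[\S5.2]{Pous12}.

\subsection*{Overview}

We consider \emph{clauses}, that is, implications from a conjunction
of hypotheses to a disjunction of conclusions. We prove that a
well-typed clause holds in all typed models if and only if it holds in
all untyped ones, under the following conditions on its hypotheses.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{.43\linewidth}p{.31\linewidth}l}
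  \hline
  Theory & Condition & Theorems\\
  \hline
  residuated monoids and lattices, action algebras and lattices,
  division allegories, all without $0$ and $\top$
  & none & \ref{thm:res}, \ref{thm:div}\\
  idempotent semirings, star-continuous Kleene algebras, distributive
  allegories
  & solvable in some non-trivial model & \ref{thm:cont}, \ref{thm:dall}\\
  Kleene algebras
  & solvable in the relations on some non-empty set & \ref{thm:ka}\\
  semirings, rings, involutive residuated lattices
  & solvable in the initial model & \ref{thm:ring}, \ref{thm:inv}\\
  \hline
\end{tabular}
\end{center}
An equation has no hypotheses, so it meets all these conditions. The
condition in the second row is optimal. The constants $0$ and $\top$
cannot be added to the first row, because of~\eqref{eq:counter}. For
bounded residuated lattices, bounded action lattices and division
allegories with $0$, we show instead that typed validity reduces to
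untyped validity through a linear-size translation
(Theorem~\ref{thm:bounds}). We also answer, in the negative, the
question from~\cite[\S3.4]{Pous12} about relations on non-empty sets
(Proposition~\ref{prop:nonempty}).

All the proofs start from one observation. Let $\Omega$ be a formal sum
of infinitely many copies of every object. Then
$n\oplus\Omega\cong\Omega$ for every object $n$, so that a morphism
$a\colon n\to m$, padded with an endomorphism $E$ of $\Omega$, becomes
an endomorphism of $\Omega$:
\[
  \Omega\ \cong\ n\oplus\Omega\ \arr{a\oplus E}\ m\oplus\Omega\ \cong\ \Omega .
\]
The padding has to satisfy the hypotheses too, which explains the
conditions in the table. The work lies in finding an algebra of
infinite matrices that contains these endomorphisms and has the
required operations.
\begin{itemize}
\item For Kleene algebras, we must compute stars of infinite matrices
  without infinite sums. We use Boolean matrices with a perturbation
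  of finite rank.
\item For action algebras, zero entries would spoil the residuals. We
  use matrices with one entry per row and column, and leave the other
  positions blank.
\item For distributive structures, we complete the homsets, and we
  take a tensor product with a model of the hypotheses.
\end{itemize}

\subsection*{Outline}

Paddings are defined in~\S\ref{sec:defs}. They are constructed for
Kleene algebras in~\S\ref{sec:ka}, for residuated structures
in~\S\ref{sec:res}, and for allegories in~\S\ref{sec:all}. Bounds are
the subject of~\S\ref{sec:bounds}. Earlier work and the remaining
questions are discussed in~\S\ref{sec:ccl}.

\section{Notation, typed models}
\label{sec:defs}

\subsection{Clauses}

Fix a non-empty finite set $\cT$ of \emph{objects}. A \emph{typed
  model} $\cC$ is a category with set of objects $\cT$, together with
further operations that depend on the theory. We compose in
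diagrammatic order, and we write $a\colon n\to m$ for
$a\in\cC(n,m)$. The operations $+,\wedge,-$ and the constants $0,\top$
stay within a homset. Star acts on the homsets $\cC(n,n)$, converse
sends $a\colon n\to m$ to $a^\circ\colon m\to n$, and
\[
  \text{if } a\colon n\to p,\ b\colon p\to m,\ c\colon n\to m,
  \quad\text{then}\quad
  a\ld c\colon p\to m,\quad c/b\colon n\to p .
\]
The axioms are the usual ones with their most general types; we recall
them when needed. An \emph{untyped model} is a model with a single
object. It is \emph{non-trivial} if it has at least two elements. Each
$\cC(n,n)$ is an untyped model.

Terms are built from typed variables, and the constants occurring in
them carry their types. An \emph{atom} is a formula $s=t$, or $s\le t$
in ordered theories, where $s$ and $t$ have the same type. A
\emph{clause} is a formula
\[
  \varphi\ =\ (H\Rightarrow B_1\vee\dots\vee B_l),
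\]
where $H$ is a finite conjunction of atoms, the \emph{hypotheses}, and
the $B_i$ are atoms. Its variables are universally quantified. Every
universal sentence is equivalent to a conjunction of clauses. A hat
denotes the erasure of all types. A \emph{solution} of $H$ in an
untyped model is a valuation satisfying $\hat H$.

\begin{defi}
  A clause $\varphi$ \emph{untypes} if the following are equivalent:
  $\varphi$ holds in all typed models; $\hat\varphi$ holds in all
  untyped models.
\end{defi}

The first property always implies the second, since an untyped model
can be used as the homset at every type. For an equation, validity
amounts to derivability from the axioms, by the term model. We thus
recover the property studied in~\cite{Pous12}.

\subsection{Paddings}

\begin{defi}
  Let $\cC$ be a typed model and $\cK$ an untyped one. A
  \emph{padding of $\cC$ by $\cK$} consists of an untyped model $\cR$
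  and of maps $F\colon\cC(n,m)\times\cK\to\cR$, for all $n,m$, such
  that:
  \begin{enumerate}
  \item $F$ preserves the operations and the order, these being taken
    componentwise on pairs;
  \item for $a,b$ of the same type, $F(a,k)=F(b,l)$ implies $a=b$, and
    $F(a,k)\le F(b,l)$ implies $a\le b$.
  \end{enumerate}
  Order is ignored in unordered theories. When $\cK$ has one element,
  we call $F$ an \emph{embedding} of $\cC$ into $\cR$.
\end{defi}

\begin{lem}\label{lem:transfer}
  If every typed model has a padding by $\cK$, then every clause whose
  hypotheses have a solution in $\cK$ untypes. In particular, if every
  typed model has an embedding, then every clause untypes.
\end{lem}
\begin{proof}
  Let $\rho$ be a valuation in a typed model $\cC$ that satisfies $H$
  and falsifies every $B_i$. Let $\theta$ be a solution of $H$ in
  $\cK$, and define a valuation in $\cR$ by
  $\xi(x)=F(\rho(x),\theta(x))$. By (1) and induction,
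  $\xi(\hat t)=F(\rho(t),\theta(\hat t))$ for every typed term
  $t$. Hence $\xi$ satisfies $\hat H$ by (1), and it falsifies every
  $\hat B_i$ by (2). For the last claim, all hypotheses hold in the
  one-element model.
\end{proof}

\subsection{Infinite matrices}
\label{ss:matrices}

A \emph{sorted set} is a set $X$ with a map $x\mapsto|x|$ into
$\cT$. An $X\times Y$ \emph{matrix} over $\cC$ is a family of morphisms
$A_{xy}\colon|x|\to|y|$.

Let $J$ be an infinite set; we take $J=\N$ except in~\S\ref{ss:ka}.
Let $I=\cT\times J$, with $|(p,j)|=p$. For each object $n$, let $I_n$
be $I$ with one more element $\bullet$, of sort $n$. Since $I$ has
infinitely many elements of sort $n$, we can fix sort-preserving
bijections
\[
  \beta_n\colon I_n\to I\qquad(n\in\cT).
\]

Suppose that $\cC$ has zero morphisms. For $a\colon n\to m$ and an
$I\times I$ matrix $E$, let $a\oplus E$ be the $I_n\times I_m$ matrix
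with $a$ at $(\bullet,\bullet)$, with $E$ on $I\times I$, and with
zeros elsewhere. Renaming its rows along $\beta_n$ and its columns
along $\beta_m$ gives an $I\times I$ matrix, which we denote by
$\pad aE$. Block computation yields
\begin{equation}\label{eq:block}
  \begin{aligned}
    \pad 00&=0, &\qquad \pad aE+\pad b{E'}&=\pad{a+b}{E+E'},\\
    \pad 11&=1, & \pad aE\,\pad b{E'}&=\pad{ab}{EE'},
  \end{aligned}
\end{equation}
whenever the right-hand sides are defined. In the product, the columns
of the first factor and the rows of the second are renamed along the
same bijection, because $a$ and $b$ are composable. Moreover $a$ is the
entry of $\pad aE$ at $(\beta_n(\bullet),\beta_m(\bullet))$, which
will give condition~(2).

\section{Kleene algebras}
\label{sec:ka}

We begin with semirings, for which~\eqref{eq:block} is all we need.

\subsection{Semirings and rings}

A typed semiring (ring) is a category whose homsets are commutative
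monoids (groups), with a composition that preserves $0$ and $+$ in each
argument.

\begin{thm}\label{thm:ring}
  In semirings, a clause untypes if its hypotheses have a solution in
  $\N$. In rings, it untypes if they have a solution in $\mathbb Z$.
\end{thm}
\begin{proof}
  The $I\times I$ matrices with finitely many non-zero entries in each
  row form a semiring (ring). By~\eqref{eq:block},
  $F(a,k)=\pad a{k\cdot1}$ is a padding by $\N$ (by $\mathbb Z$).
  Apply Lemma~\ref{lem:transfer}.
\end{proof}

\subsection{Kleene algebras}
\label{ss:ka}

A typed Kleene algebra~\cite{Koz94,Koz98} is a typed semiring in which
$+$ is idempotent, so that it is the join of a partial order, with a
star satisfying
\begin{equation}\label{eq:star}
  1+aa^*=a^*,\qquad
  ab\le b\Rightarrow a^*b\le b,\qquad
  ba\le b\Rightarrow ba^*\le b .
\end{equation}
Here $a$ has a type $n\to n$, and $b$ has any compatible type. We write
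$\Rel(X)$ for the Kleene algebra of binary relations on a set $X$.

Fix a typed Kleene algebra $\cC$. In this subsection, all matrices are
required to have \emph{finitely many distinct entries}. Such matrices
can be multiplied: $(AB)_{xz}$ is the join of the finite set
$\{A_{xy}B_{yz}\mid y\}$, and only finitely many such joins exist. The
semiring laws hold, since they involve only finite joins. The zero and
identity matrices are allowed because $\cT$ is finite.

\begin{defi}
  A \emph{star} of a square matrix $A$ is a matrix $S$ such that
  $1+AS\le S$ and, for all matrices $X,Y$ of compatible shapes,
  \[
    AX\le X\Rightarrow SX\le X,\qquad YA\le Y\Rightarrow YS\le Y .
  \]
\end{defi}

If $S$ and $S'$ are stars of $A$, then $S\le SS'\le S'$; so stars are
unique. Moreover $T=1+AS$ satisfies $AT\le AS\le T$, whence
$S\le ST\le T$; so $1+AS=S$.

Let $r$ be a relation on $I$ that relates only indices of the same
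sort. We write $[r]$ for the \emph{Boolean} matrix with $1$ at the
positions in $r$ and $0$ elsewhere. A matrix has \emph{rank one} if it
is the product $UV$ of an $I\times\{p\}$ matrix $U$ and a
$\{p\}\times I$ matrix $V$, where $p$ is an index of any sort.

\begin{lem}\label{lem:star}\hfill
  \begin{enumerate}
  \item[(i)] The matrix $[r]$ has the star $[r^*]$.
  \item[(ii)] If $A$ has a star $S$ and $UV$ has rank one, then $A+UV$
    has the star $T=S+SUe^*VS$, where $e=VSU$ is seen as a morphism of
    $\cC$.
  \end{enumerate}
\end{lem}
\begin{proof}
  (i) Clearly $1+[r][r^*]=[r^*]$. The inequation $[r]X\le X$ says that
  $X_{jy}\le X_{iy}$ for all $(i,j)\in r$ and all $y$. This property
  passes from $r$ to its reflexive transitive closure. The other
  implication is symmetric.

  (ii) We have
  \[
    1+(A+UV)T=(1+AS)+ASUe^*VS+U(1+ee^*)VS\le T,
  \]
  since $AS\le S$ and $1\le S$. Suppose that $(A+UV)X\le X$. Then
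  $SX\le X$ and $UVX\le X$, so that $e(VX)=VSUVX\le VX$. Applying
  \eqref{eq:star} to each entry of the row $VX$ gives $e^*VX\le VX$.
  Therefore
  \[
    SUe^*VSX\le SUe^*VX\le SUVX\le SX\le X,
  \]
  and $TX\le X$. Symmetrically, $Y(A+UV)\le Y$ gives $(YU)e\le YU$,
  hence $YUe^*\le YU$, hence $YT\le Y$.
\end{proof}

\begin{prop}\label{prop:ka}
  Every typed Kleene algebra has a padding by $\Rel(J)$.
\end{prop}
\begin{proof}
  Let $\cR$ be the set of matrices $[r]+U_1V_1+\dots+U_hV_h$, with
  $h\ge0$ and each $U_iV_i$ of rank one. Boolean matrices are closed
  under sums and products, and multiplying a matrix of rank one by any
  $I\times I$ matrix gives a matrix of rank one. So $\cR$ is a
  semiring. By Lemma~\ref{lem:star} and induction on $h$, each element
  of $\cR$ has a star in $\cR$: the term $(SUe^*)(VS)$ added at each
  step has rank one. Thus $\cR$ is a Kleene algebra.

  For $k\in\Rel(J)$, let
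  $\tilde k=\{((p,i),(p,j))\mid p\in\cT,\ (i,j)\in k\}$, and put
  \[
    F(a,k)=\pad a{[\tilde k]}=\pad0{[\tilde k]}+\pad a0 .
  \]
  The first summand is Boolean because the $\beta_n$ preserve sorts,
  and the second has rank one. So $F(a,k)\in\cR$. By~\eqref{eq:block},
  $F$ preserves the semiring operations, and it satisfies
  condition~(2).

  Let $a\colon n\to n$. Then $a^*\oplus[\tilde k^*]$ is a star of
  $a\oplus[\tilde k]$. Indeed, each of the three requirements splits
  into one for the index $\bullet$, which is~\eqref{eq:star} applied
  entrywise, and one for $I$, which is Lemma~\ref{lem:star}(i). Rows
  and columns are both renamed along $\beta_n$, and $k\mapsto\tilde k$
  commutes with star. Uniqueness of stars now gives
  $F(a^*,k^*)=F(a,k)^*$.
\end{proof}

\begin{thm}\label{thm:ka}
  In Kleene algebras, a clause untypes if its hypotheses have a
  solution in $\Rel(X)$ for some non-empty set $X$.
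\end{thm}
\begin{proof}
  Take $J=X\times\N$. The map $k\mapsto k\times\mathrm{id}_\N$ is a
  homomorphism from $\Rel(X)$ to $\Rel(J)$, so the hypotheses have a
  solution in $\Rel(J)$. Apply Proposition~\ref{prop:ka} and
  Lemma~\ref{lem:transfer}.
\end{proof}

Hypotheses built from $0$, sum, product and $a\mapsto a^+$ are solved by
sending every variable to the empty relation. This gives Kozen's
theorem, with the restriction lifted from the conclusions. Hypotheses
that do not mention $0$ are solved by sending every variable to the
identity. The theorem also covers hypotheses using both constants, such
as those of a direct sum:
\[
  xx'=1,\quad yy'=1,\quad xy'=0,\quad yx'=0,\quad x'x+y'y=1 .
\]
These are solved on $\N$ by the maps $i\mapsto2i$ and $i\mapsto2i+1$
and their converses.

\subsection{Idempotent semirings and star-continuous Kleene algebras}
\label{ss:cont}

A Kleene algebra is \emph{star-continuous} if $ab^*c$ is always the
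supremum of the $ab^ic$, for $i\in\N$. In this setting, and for
idempotent semirings, we can pad by any non-trivial model. We treat
both theories at once; for idempotent semirings, ignore what concerns
star.

An \emph{ideal} of a homset is a subset that contains $0$, is closed
downwards and under $+$, and contains $ab^*c$ whenever it contains all
the $ab^ic$. Principal down-sets are ideals. The preimage of an ideal
under multiplication by a fixed morphism, on either side, is an ideal.

Fix a typed model $\cC$ and an untyped model $\cK$. A subset $S$ of
$\cC(n,m)\times\cK$ is \emph{closed} if all its slices
$\{a\mid(a,k)\in S\}$ and $\{k\mid(a,k)\in S\}$ are ideals. Closed sets
are closed downwards in the product order. They are stable under
intersections, so they form a complete lattice $\cQ(n,m)$, with a
closure operator $\cl$. We write $a\otimes k$ for $\cl\{(a,k)\}$. Then
\begin{equation}\label{eq:tensor}
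  a\otimes k=\{(b,l)\mid b=0,\text{ or } l=0,\text{ or }
  (b\le a\text{ and }l\le k)\}.
\end{equation}
Indeed, each slice of the right-hand side is full or principal, and
every closed set containing $(a,k)$ contains the right-hand side. For
sets of pairs, let $ST$ be the set of componentwise products, and let
$S\odot T=\cl(ST)$.

\begin{lem}\label{lem:Q}
  For all $S,T$ of composable types, $\cl(S)\odot\cl(T)=\cl(ST)$.
  Consequently, $\cQ$ is a category with identities $1\otimes1$, its
  composition $\odot$ preserves all joins in each argument, and
  $(a\otimes k)\odot(b\otimes l)=ab\otimes kl$.
\end{lem}
\begin{proof}
  Let $W=\cl(ST)$. For a fixed pair $t$, the set $\{s\mid st\in W\}$ is
  closed, because its slices are preimages of ideals under
  multiplications. Hence $\cl(S)T\subseteq W$. The same argument on the
  other side gives $\cl(S)\cl(T)\subseteq W$, and the first claim
  follows. The others follow from it, since the product $ST$ is
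  associative, has units $\{(1,1)\}$, and preserves unions.
\end{proof}

\begin{prop}\label{prop:cont}
  Every typed idempotent semiring (star-continuous Kleene algebra) has
  a padding by every non-trivial untyped one.
\end{prop}
\begin{proof}
  Let $\cR$ be the set of all $I\times I$ matrices over $\cQ$, with
  $(AB)_{ik}=\bigvee_jA_{ij}\odot B_{jk}$ and $A^*=\bigvee_iA^i$. By
  Lemma~\ref{lem:Q}, the product is associative and preserves all
  joins, so $\cR$ is a star-continuous Kleene algebra. Let $E(k)$ be
  the diagonal matrix with entries $1_{|i|}\otimes k$, and put
  \[
    F(a,k)=\pad{a\otimes1}{E(k)} .
  \]
  Every closed set contains $(0,1)$. It contains $(a+b,1)$ exactly when
  it contains $(a,1)$ and $(b,1)$, and it contains $(a^*,1)$ exactly
  when it contains all the $(a^i,1)$. So $a\mapsto a\otimes1$ preserves
  finite joins, and $a^*\otimes1=\bigvee_ia^i\otimes1$. The same holds
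  for $k\mapsto1\otimes k$. Both maps preserve products and identities
  by Lemma~\ref{lem:Q}. By~\eqref{eq:block}, $F$ preserves the semiring
  operations, and
  \[
    F(a,k)^*=\textstyle\bigvee_iF(a^i,k^i)=F(a^*,k^*).
  \]
  Finally, $1\ne0$ in $\cK$, so by~\eqref{eq:tensor},
  $a\otimes1\subseteq b\otimes1$ implies $a\le b$. This gives
  condition~(2).
\end{proof}

Call a conjunction $H$ of atoms \emph{safe} if every clause with
hypotheses $H$ untypes, where the conclusions may involve further
objects and variables.

\begin{thm}\label{thm:cont}
  In idempotent semirings and in star-continuous Kleene algebras, $H$
  is safe if and only if it has a solution in a non-trivial untyped
  model.
\end{thm}
\begin{proof}
  Sufficiency follows from Proposition~\ref{prop:cont} and
  Lemma~\ref{lem:transfer}. Suppose that $H$ has no such solution. Take
  a new object $p$ and new variables $x,y\colon p\to p$. The erasure of
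  $H\Rightarrow x=y$ holds in all untyped models. Now consider binary
  relations, with $p$ interpreted by a singleton and all other objects
  by the empty set. All homsets but the one at $(p,p)$ have one
  element, so $H$ holds, while $x=y$ fails for $x=0$ and $y=1$.
\end{proof}

In these theories, the first statement in~\eqref{eq:counter} is thus
the only kind of obstruction.

\section{Residuated lattices and action algebras}
\label{sec:res}

A typed \emph{residuated monoid} is a category with partially ordered
homsets and residuals satisfying
\[
  ab\le c\iff b\le a\ld c\iff a\le c/b .
\]
It is a \emph{residuated lattice} if its homsets have binary joins $+$
and meets $\wedge$. It is an \emph{action algebra}~\cite{Pratt90} if
they have binary joins and there is a star satisfying~\eqref{eq:star}.
An \emph{action lattice}~\cite{Koz94a} is an action algebra with binary
meets. None of these signatures contains $0$ or $\top$ here. A model is
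\emph{bounded} if each homset has a least and a greatest element.

\subsection{Residuated monoids}
\label{ss:mono}

Fix a typed residuated monoid $\cC$. A \emph{monomial} is a permutation
$\sigma$ of $I$ together with a morphism $|i|\to|\sigma(i)|$ for each
$i\in I$. The permutation need not preserve sorts. We view a monomial
as a set of labelled arrows $i\arr a\sigma(i)$, with exactly one arrow
leaving and one arrow entering each index.

We write $A\le B$ if $A$ and $B$ have the same permutation and each
label of $A$ is below the corresponding label of $B$. The unit consists
of the loops $i\arr1i$. The other operations are defined by three
rules:
\[
\begin{array}{lll}
  i\arr aj\text{ in }A, & j\arr bk\text{ in }B
  &\text{ give }\quad i\arr{ab}k\text{ in }AB;\\[2pt]
  i\arr aj\text{ in }A, & i\arr ck\text{ in }C
  &\text{ give }\quad j\arr{a\ld c}k\text{ in }A\ld C;\\[2pt]
  i\arr ck\text{ in }C, & j\arr bk\text{ in }B
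  &\text{ give }\quad i\arr{c/b}j\text{ in }C/B .
\end{array}
\]

\begin{lem}\label{lem:M}
  Monomials form an untyped residuated monoid $\cM$.
\end{lem}
\begin{proof}
  The monoid laws follow from those of $\cC$. Each of $AB\le C$,
  $B\le A\ld C$ and $A\le C/B$ requires that the permutation of $A$
  followed by that of $B$ be the permutation of $C$. In that case the
  arrows form triangles $i\arr aj\arr bk$, $i\arr ck$. The three
  inequations then require $ab\le c$, $b\le a\ld c$ and $a\le c/b$,
  respectively, on every triangle. These conditions are equivalent.
\end{proof}

Let $e=(e_p)_{p\in\cT}$ be an element of the untyped model
$\prod_p\cC(p,p)$, and let $a\colon n\to m$. By analogy
with~\S\ref{ss:matrices}, we write $\pad ae$ for the monomial with
arrows
\[
  \beta_n(\bullet)\arr a\beta_m(\bullet),\qquad
  \beta_n(i)\arr{e_{|i|}}\beta_m(i)\quad(i\in I).
\]
Its permutation depends only on $n$ and $m$, and it is the identity
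when $n=m$.

\begin{lem}\label{lem:Mpad}
  The map $(a,e)\mapsto\pad ae$ preserves units, products and
  residuals. For $a,b$ of the same type, $\pad ae\le\pad b{e'}$ if and
  only if $a\le b$ and $e\le e'$.
\end{lem}
\begin{proof}
  Let $a\colon n\to p$, $b\colon p\to m$ and $c\colon n\to m$. The
  arrows of $\pad ae$, $\pad b{e'}$ and $\pad c{e''}$ form the
  triangles with vertices $\beta_n(x),\beta_p(x),\beta_m(x)$, for
  $x\in I\cup\{\bullet\}$. The labels are $a,b,c$ when $x=\bullet$, and
  $e_{|x|},e'_{|x|},e''_{|x|}$ otherwise. The three rules above act on
  each triangle separately, which gives the claim for products and
  residuals. The rest is immediate.
\end{proof}

\subsection{Joins, meets and star}
\label{ss:flat}

Monomials with different permutations have no common bound. We
therefore add a least element $\zero$ and a greatest element $\infty$
to $\cM$, and we call the result $\cR$. A product is $\zero$ if one of
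its factors is $\zero$. Failing that, it is $\infty$ if one of its
factors is $\infty$. When $A$ and $C$ are not both monomials, we put
\[
  A\ld C=C/A=
  \begin{cases}
    \infty&\text{if }A=\zero\text{ or }C=\infty,\\
    \zero&\text{otherwise.}
  \end{cases}
\]

\begin{prop}\label{prop:flat}
  The structure $\cR$ is a bounded residuated monoid. If $\cC$ is a
  residuated lattice, an action algebra or an action lattice, then so
  is $\cR$. Joins and meets of monomials with the same permutation, and
  stars of monomials with the identity permutation, are computed label
  by label.
\end{prop}
\begin{proof}
  However it is bracketed, a product of three elements is $\zero$ if a
  factor is $\zero$, is otherwise $\infty$ if a factor is $\infty$, and
  is otherwise computed in $\cM$. So $\cR$ is a monoid.

  We compare $AB\le C$ with $B\le A\ld C$. If $A=\zero$ or $C=\infty$,
  both hold. Otherwise, if $A=\infty$ or $C=\zero$, both say that
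  $B=\zero$. Otherwise $A$ and $C$ are monomials. Then both hold for
  $B=\zero$, both fail for $B=\infty$, and Lemma~\ref{lem:M} applies to
  the remaining $B$. The other residual is symmetric.

  Two monomials with different permutations have join $\infty$ and meet
  $\zero$. If they have the same permutation, then so does every
  monomial comparable with them, and their join and meet are obtained
  label by label whenever $\cC$ has these operations.

  Suppose that $\cC$ is an action algebra. If $A$ is a monomial with
  the identity permutation, let $A^*$ be obtained by taking the star of
  each label. Let $\zero^*=1$, and let $A^*=\infty$ in all other cases.
  The law $1+AA^*=A^*$ holds in each of these three cases. Assume that
  $AB\le B$. If $B\in\{\zero,\infty\}$ or $A=\zero$, then $A^*B\le B$
  is clear. Otherwise $B$ is a monomial, and $AB$ must be a monomial
  with the same permutation. Since permutations form a group, $A$ is a
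  monomial with the identity permutation. For arrows $i\arr ai$ of $A$
  and $i\arr bj$ of $B$ we have $ab\le b$, hence $a^*b\le b$ in $\cC$.
  Thus $A^*B\le B$. The last axiom is symmetric.
\end{proof}

\begin{thm}\label{thm:res}
  Every typed residuated monoid, residuated lattice, action algebra or
  action lattice embeds into a bounded untyped one. In these four
  theories, every clause untypes.
\end{thm}
\begin{proof}
  Put $F(a)=\pad a1$, where $1=(1_p)_p$. The identity morphism is fixed
  by all the operations:
  \[
    1\cdot1=1\ld1=1/1=1+1=1\wedge1=1^*=1 .
  \]
  By Lemma~\ref{lem:Mpad}, $F$ preserves the residuated monoid
  operations, and it preserves and reflects the order. Morphisms of the
  same type are sent to monomials with the same permutation, and
  endomorphisms to monomials with the identity permutation. By
  Proposition~\ref{prop:flat}, $F$ therefore preserves joins, meets and
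  star when these are present. Apply Lemma~\ref{lem:transfer}.
\end{proof}

No continuity of the star was assumed. Also, since $\cR$ is bounded, an
untyped proof of the clause may use $0$ and $\top$ freely. Only its
statement has to avoid them.

\subsection{Involutive residuated lattices}

A typed residuated monoid or lattice is \emph{involutive} if it has
constants $d\colon n\to n$ such that $a\ld d=d/a$ and $d/(a\ld d)=a$
for all $a$. These are the models of cyclic linear logic without
exponentials and additive constants.

\begin{thm}\label{thm:inv}
  In involutive residuated monoids and lattices, a clause untypes if
  its hypotheses have a solution in the initial untyped model.
\end{thm}
\begin{proof}
  Let $D\in\cR$ consist of the loops $i\arr di$. For each arrow
  $i\arr aj$ of a monomial $A$, both $A\ld D$ and $D/A$ have the arrow
  from $j$ to $i$ labelled $a\ld d=d/a$. Both operations exchange
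  $\zero$ and $\infty$. So $\cR$ is involutive. Let $\cK$ be the
  initial model, with its homomorphisms $h_p\colon\cK\to\cC(p,p)$, and
  put $F(a,k)=\pad a{(h_p(k))_p}$. Then $F(d,d)=D$, and $F$ is a
  padding by Lemma~\ref{lem:Mpad} and Proposition~\ref{prop:flat}.
  Apply Lemma~\ref{lem:transfer}.
\end{proof}

Some condition is needed here. Take relations, with $d$ the complement
of the identity: the atom $d=1$ holds on the empty set and on no other.
So $d=1$ at one object does not imply $d=1$ at another.

\section{Allegories}
\label{sec:all}

An \emph{allegory}~\cite{FS90} is a category whose homsets are
meet-semilattices, with a monotone composition and a monotone converse
such that $a^{\circ\circ}=a$, $(ab)^\circ=b^\circ a^\circ$, and the
\emph{modular law} holds:
\[
  ab\wedge c\le(a\wedge cb^\circ)b .
\]
It is \emph{distributive} if it is also an idempotent semiring, for the
same order, and its homsets are distributive lattices. A
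\emph{division allegory} is a distributive allegory with residuals. A
\emph{zero-free division allegory} is an allegory with residuals whose
homsets are distributive lattices, no least element being required.

\begin{rem}
  Monomials are enough for plain allegories. In $\cM\cup\{\zero\}$,
  define products and meets as in~\S\ref{sec:res}, and let converse
  replace $i\arr aj$ by $j\arr{a^\circ}i$. Either $AB\wedge C=\zero$,
  or the arrows of $A,B,C$ form triangles, on each of which the modular
  law holds. So $a\mapsto\pad a1$ is an embedding, and every clause
  untypes. For monoids, the same map into $\cM$ works.
\end{rem}

The element $\infty$ would break distributivity, so for the other
theories we return to the construction of~\S\ref{ss:cont}, without
star.

\subsection{Distributive allegories}

\begin{lem}\label{lem:all}
  If $\cC$ and $\cK$ are distributive allegories and $\cK$ is
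  non-trivial, then the semiring $\cR$ of Proposition~\ref{prop:cont}
  is a division allegory, and $F$ preserves meets and converse.
\end{lem}
\begin{proof}
  For sets of pairs, define $S\wedge T$ and $S^\circ$ elementwise.
  Converse is an order isomorphism between homsets, so it maps closed
  sets to closed sets and commutes with $\cl$. Meeting with a fixed
  element preserves $0$ and $+$, so the proof of Lemma~\ref{lem:Q}
  gives $\cl(S)\wedge\cl(T)\subseteq\cl(S\wedge T)$. As closed sets are
  closed downwards, this yields
  \begin{equation}\label{eq:meet}
    \cl(S)\cap\cl(T)=\cl(S\wedge T).
  \end{equation}
  Hence intersection distributes over all joins in $\cQ$, and
  \[
    (a\otimes k)\cap(b\otimes l)=(a\wedge b)\otimes(k\wedge l),\qquad
    (a\otimes k)^\circ=a^\circ\otimes k^\circ .
  \]
  Let $S,T,W$ be closed. By~\eqref{eq:meet}, $(S\odot T)\cap W$ is the
  closure of the set of pairs $st\wedge w$ with $s\in S$, $t\in T$,
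  $w\in W$. We have $st\wedge w\le(s\wedge wt^\circ)t$, and
  $s\wedge wt^\circ$ belongs to $S\cap(W\odot T^\circ)$. This proves
  the modular law in $\cQ$.

  In $\cR$, take meets entrywise and let
  $(A^\circ)_{ij}=(A_{ji})^\circ$. Omitting $\odot$, we get
  \begin{align*}
    (AB\wedge C)_{ik}
    &=\textstyle\bigvee_j(A_{ij}B_{jk}\cap C_{ik})\\
    &\subseteq\textstyle\bigvee_j
      \bigl(A_{ij}\cap C_{ik}(B_{jk})^\circ\bigr)B_{jk}
    \ \subseteq\ ((A\wedge CB^\circ)B)_{ik}.
  \end{align*}
  The other allegory laws are immediate, and residuals exist because
  the product preserves all joins. Finally,
  $\pad aE\wedge\pad b{E'}=\pad{a\wedge b}{E\wedge E'}$ and
  $\pad aE^\circ=\pad{a^\circ}{E^\circ}$. With the formulas for
  $\otimes$ above, this shows that $F$ preserves meets and converse.
\end{proof}

\begin{thm}\label{thm:dall}
  In distributive allegories, $H$ is safe if and only if it has a
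  solution in a non-trivial untyped model. In particular, every
  equation untypes.
\end{thm}
\begin{proof}
  Lemma~\ref{lem:all} provides the paddings required by
  Lemma~\ref{lem:transfer}. The counter-model in the proof of
  Theorem~\ref{thm:cont} is a distributive allegory, which gives the
  converse.
\end{proof}

\subsection{Division allegories}

\begin{thm}\label{thm:div}
  Every typed zero-free division allegory embeds into an untyped
  division allegory. In zero-free division allegories, every clause
  untypes.
\end{thm}
\begin{proof}
  Given $\cC$, add to each homset a \emph{new} least element $0$,
  absorbing for composition. Composition in $\cC$ preserves joins
  because it has residuals, so the result $\cC_0$ is a distributive
  allegory. In $\cC_0$, a product of non-zero morphisms is non-zero.
  Apply Lemma~\ref{lem:all} to $\cC_0$ and $\cK=\{0,1\}$, and put
  $G(a)=F(a,1)$ for $a$ in $\cC$. This map preserves and reflects the
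  order, and it preserves all operations except possibly the residuals.
  Since $c/b=(b^\circ\ld c^\circ)^\circ$, it remains to treat $\ld$.

  Let $\alpha$ be a morphism of $\cC$, let $\gamma$ be a morphism of
  $\cC_0$ with the same source, and let $S$ be a closed set of the
  appropriate type. By Lemma~\ref{lem:Q} and~\eqref{eq:tensor},
  $(\alpha\otimes1)\odot S\subseteq\gamma\otimes1$ holds exactly when
  $\alpha s\le\gamma$ for all $(s,1)\in S$. Hence it is equivalent to
  \begin{equation}\label{eq:div}
    S\subseteq0\otimes1\quad\text{if }\gamma=0,\qquad\qquad
    S\subseteq(\alpha\ld\gamma)\otimes1\quad\text{if }\gamma\ne0 .
  \end{equation}

  Now take $a\colon n\to p$ and $c\colon n\to m$ in $\cC$, and
  $X\in\cR$. Undo the renamings, so that $G(a)$, $X$ and $G(c)$ become
  $I_n\times I_p$, $I_p\times I_m$ and $I_n\times I_m$ matrices. The
  first and the last are diagonal. Their diagonal entries are
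  $\alpha_x\otimes1$ and $\gamma_x\otimes1$, where $\alpha_\bullet=a$,
  $\gamma_\bullet=c$, and $\alpha_i=\gamma_i=1$ for $i\in I$. The entry
  of $G(a)X$ at $(x,y)$ is $(\alpha_x\otimes1)\odot X_{xy}$.
  By~\eqref{eq:div}, $G(a)X\le G(c)$ therefore holds exactly when $X$
  is diagonal and $X_{xx}\subseteq(\alpha_x\ld\gamma_x)\otimes1$ for
  all $x$. Since $1\ld1=1$, this says that $X\le G(a\ld c)$. Thus
  $G(a)\ld G(c)=G(a\ld c)$. Apply Lemma~\ref{lem:transfer}.
\end{proof}

\section{Bounded residuated structures}
\label{sec:bounds}

We now add constants $0$ and $\top$ for the least and greatest elements
of each homset. The second statement in~\eqref{eq:counter} shows that
erasure becomes unsound. Since $\top=0/0$, this applies to action
algebras with $0$ and to division allegories as well.

\subsection{Relations on non-empty sets}

That counter-example needs an empty set. Pous asked whether, in the
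signature of bounded residuated lattices, the equations valid for
homogeneous relations remain valid for heterogeneous relations on
non-empty sets~\cite[\S3.4]{Pous12}. They do not.

\begin{prop}\label{prop:nonempty}
  Let $x\colon m\to n$ and $y\colon n\to m$. The inequation
  $x\cdot(\top\ld1)\cdot y\le1$ holds for all relations on a single
  set. It fails for relations between a set $n$ with one element and a
  set $m$ with two elements.
\end{prop}
\begin{proof}
  On a set $X$, the relation $\top\ld1$ consists of the pairs $(i,j)$
  such that every element of $X$ equals $j$. If $X$ has at least two
  elements, then the left-hand side is empty. Otherwise, every relation
  on $X$ is below $1$. In the typed reading, $\top\ld1$ is computed on
  $n$, where it is the identity. Taking $x$ and $y$ full makes the
  left-hand side the full relation on $m$.
\end{proof}

\subsection{Eliminating the bounds}

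Typed bounded models can nevertheless be handled with untyped tools.
Let $\cC$ be a typed residuated lattice, action lattice or zero-free
division allegory. Fix an object $o$, a morphism $g\colon o\to o$, and
morphisms $w_n\colon o\to n$ for all $n$. Put
\[
  u_{nm}=w_n\ld w_m,\qquad z_{nm}=u_{no}\,(g\wedge u_{oo})\,u_{om}.
\]
For allegories, use $u_{nm}=(w_n\ld w_m)\wedge(w_m\ld w_n)^\circ$
instead, and replace $g$ by $g\wedge g^\circ$. We have $1\le u_{nn}$
and $u_{nm}u_{mp}\le u_{np}$ by residuation. Omitting indices, we
obtain
\begin{equation}\label{eq:uz}
  1\le u,\qquad uu\le u,\qquad z\le u,\qquad uz\le z,\qquad zu\le z .
\end{equation}
For allegories we also have $(u_{nm})^\circ=u_{mn}$ and
$(z_{nm})^\circ=z_{mn}$.

Let $\cC'(n,m)$ be the interval $[z_{nm},u_{nm}]$ of $\cC(n,m)$. Keep
the operations $+,\wedge,{}^\circ$ of $\cC$, and define the others by
\begin{equation}\label{eq:primed}
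  \begin{aligned}
    0'&=z, &\quad 1'&=1+z, &\quad a\ld'c&=(a\ld c)\wedge u,
       &\quad a^{*\prime}&=a^*+z,\\
    \top'&=u, & a\cdot'b&=ab+z, & c/'b&=(c/b)\wedge u .
  \end{aligned}
\end{equation}

\begin{lem}\label{lem:interval}
  The structure $\cC'$ is a typed bounded residuated lattice, a bounded
  action lattice or a division allegory, respectively.
\end{lem}
\begin{proof}
  By~\eqref{eq:uz}, every $a$ in $\cC'$ satisfies $az\le z$ and
  $za\le z$. The operations stay within the intervals: we have
  $ab\le uu\le u$; we have $z\le a\ld c$ since $az\le z\le c$, and
  likewise $z\le c/b$; and $au\le u$ gives $a^*\le a^*u\le u$.

  Both bracketings of $a\cdot'b\cdot'c$ equal $abc+z$, and
  $1'\cdot'a=a=a\cdot'1'$. For $a,b,c$ in $\cC'$, we have
  \[
    a\cdot'b\le c\iff ab\le c\iff b\le a\ld c\iff b\le a\ld'c,
  \]
  and symmetrically for $/'$. For star,
  $1'+a\cdot'a^{*\prime}=1+aa^*+z=a^{*\prime}$. If $a\cdot'b\le b$,
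  then $ab\le b$, so $a^{*\prime}\cdot'b=a^*b+z\le b$. The other
  induction axiom is symmetric. For allegories, converse maps intervals
  to intervals and reverses $\cdot'$. By distributivity,
  \[
    (a\cdot'b)\wedge c=(ab\wedge c)+z\le(a\wedge cb^\circ)b+z
    \le\bigl(a\wedge(c\cdot'b^\circ)\bigr)\cdot'b . \qedhere
  \]
\end{proof}

Now regard $g$ and the $w_n$ as fresh variables, so that $u_{nm}$ and
$z_{nm}$ are terms of constant size without $0$ or $\top$. Given a
typed clause $\varphi$, let $\varphi^\sharp$ be obtained by replacing
each variable $x\colon n\to m$ with $(x+z_{nm})\wedge u_{nm}$, and each
operation with its definition in~\eqref{eq:primed}. The clause
$\varphi^\sharp$ contains neither $0$ nor $\top$. Its size is linear in
that of $\varphi$, since~\eqref{eq:primed} duplicates no argument. It
is an equation if $\varphi$ is one.

\begin{thm}\label{thm:bounds}
  In bounded residuated lattices, bounded action lattices and division
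  allegories, a clause $\varphi$ holds in all typed models if and only
  if the erasure of $\varphi^\sharp$ holds in all untyped models.
\end{thm}
\begin{proof}
  Under any valuation in a typed model $\cC$, the clause
  $\varphi^\sharp$ has the truth value of $\varphi$ in $\cC'$, under
  the valuation $x\mapsto(x+z)\wedge u$. If $\varphi$ holds in all
  typed models, then so does $\varphi^\sharp$, by
  Lemma~\ref{lem:interval}. Its erasure then holds in all untyped
  models.

  Conversely, assume that the erasure of $\varphi^\sharp$ holds in all
  untyped bounded models, and let $\cC$ be a typed bounded model. By
  Theorem~\ref{thm:res} or~\ref{thm:div}, the reduct of $\cC$ without
  $0$ and $\top$ embeds into an untyped bounded model. So
  $\varphi^\sharp$ holds in $\cC$. Send $g$ and all the $w_n$ to $0$.
  Then $u=\top$ and $z=0$, so that $\cC'=\cC$ and $(x+z)\wedge u=x$.
  Hence $\varphi$ holds in $\cC$.
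\end{proof}

\section{Conclusions and open questions}
\label{sec:ccl}

Types can be erased from a clause whenever a solution of its hypotheses
can serve as padding. This extends the algebraic untyping theorems
of~\cite{Koz98,Pous12} and covers action algebras, distributive
allegories and division allegories. Theorems~\ref{thm:res}
and~\ref{thm:div} also provide the faithful functors into one-object
categories that are suggested in~\cite[\S5.3]{Pous12}. Unlike those
of~\cite{Pous12}, our proofs have not been checked in a proof
assistant.

\subsection{References and related work}

Typed Kleene algebras and the untyping problem come from
Kozen~\cite{Koz98}, whose approach is model-theoretic, like ours. The
proofs of Pous~\cite{Pous12} are syntactic: they rely on factorising
derivations, on normal forms, and on cut-free sequent calculi. He later
gave a decision procedure for typed equations in Kleene algebras with
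tests~\cite{Pous13}. One of the routes to action algebras proposed
in~\cite{Pous12} goes through a cut-free calculus. The equational
theory of action algebras has since been shown undecidable by
Kuznetsov~\cite{Kuz21}; our argument needs no proof system. For
categories and monoids, comparing typed and untyped equations is part
of Tilson's theory of local varieties~\cite{Til87}.

The ingredients of our constructions are classical. The isomorphism
$n\oplus\Omega\cong\Omega$ is the Eilenberg swindle. It is also
standard to collect a category into an algebra of $\cT\times\cT$
matrices; see~\cite{Mes04} for categories enriched in complete
lattices. Sending a morphism to a matrix with a single non-zero entry
does not preserve identities, however, which is what padding achieves.
Monomials are the usual presentation of wreath products. Adjoining an
absorbing bottom and top is a known way of building residuated
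lattices, used for instance by Galatos and Zhuang~\cite{GZ23}. The
formula in Lemma~\ref{lem:star}(ii) combines the sum-star and
product-star identities~\cite{Con71}. The category $\cQ$ combines the
completion by star-ideals~\cite{Con71,Koz90} with the tensor product of
complete lattices~\cite{JT84}, and completions of allegories by ideals
and by matrices are due to Freyd and Scedrov~\cite{FS90}.
Lemma~\ref{lem:interval} is an instance of the constructions by nuclei
and conuclei~\cite{GJKO07}, and the term $z$ resembles the one Cohen
uses to eliminate hypotheses $r=0$~\cite{Coh94}.

\subsection{Remaining cases}

For Kleene algebras that need not be star-continuous, we have not
determined the safe hypotheses exactly. A relational solution is
sufficient by Theorem~\ref{thm:ka}, and a non-trivial solution is
necessary by the proof of Theorem~\ref{thm:cont}. These two conditions
differ. The hypotheses
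\[
  1\le x_1+x_2+x_3,\qquad x_1x_1=x_2x_2=x_3x_3=0
\]
have no solution in relations on a non-empty set, since some $x_i$
would contain a loop. They do have one in the join-preserving maps of
the five-element lattice with three atoms $e_1,e_2,e_3$: let $x_i$ send
$0$ and $e_i$ to $0$, and everything else to $e_i$. We do not know
whether every non-trivial Kleene algebra can be used as padding.

The translation of~\S\ref{sec:bounds} uses meets. We do not know of a
similar translation for action algebras with $0$ and without meets.

\end{document}
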